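\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\newtheorem{thmintro}{Theorem}
\renewcommand*{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rr}{\mathrm{rr}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dimRok}{\dim_{\mathrm{Rok}}}
\newcommand{\ca}{$C^*$-algebra}

\title{Real rank of crossed products with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the real rank of reduced crossed products by infinite discrete groups, with no regularity assumption on the coefficient algebra. Unlike Rieffel's estimate for the stable rank, our bounds do not involve this algebra at all. Every action of an acylindrically hyperbolic group on a \ca\ has a crossed product of real rank at most five. For amenable groups, we obtain the optimal bound one whenever the action lies over a topological system with F{\o}lner castles, such as a free minimal action of $\Z^m$. For actions of Rokhlin dimension $d$ on separable unital algebras, we obtain the bound $2d+1$.

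We also show that the uniform Roe algebra of any countable group has real rank at most one.
\end{abstract}

\maketitle

\section{Introduction}

The covering dimension of a compact Hausdorff space $X$ can be read off from the way functions on $X$ avoid a point: one has $\dim(X)\leq n$ exactly when every continuous map $X\to\R^{n+1}$ can be perturbed so as to miss the origin. Two noncommutative dimension theories grew out of this fact. Rieffel's \emph{stable rank} \cite{Rie} concerns perturbations of arbitrary tuples in a \ca, while the \emph{real rank} of Brown and Pedersen \cite{BP} concerns tuples of self-adjoint elements. Both can be arbitrarily large, even for simple nuclear algebras \cite{Vil}.

The stable rank of a crossed product has been under control from the start. Rieffel proved that $\sr(A\rtimes\Z)\leq\sr(A)+1$ for every automorphism of a unital \ca\ $A$ (Theorem~7.1 in~\cite{Rie}), and there is a similar estimate for finite groups \cite{JOPT}. These proofs perturb the Fourier coefficients of an element one at a time, and they do not respect self-adjointness. No counterpart for the real rank is known. The inequality $\rr\leq 2\,\sr-1$ is of no use when the stable rank is infinite, and general tools for the real rank are scarce; see the introduction of~\cite{Thi}. Thus the following basic problem has remained open: \emph{estimate the real rank of $A\rtimes_r\Gamma$ for a general \ca\ $A$.}

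The results available so far start from a well-behaved coefficient algebra. Osaka and Phillips \cite{OP} showed that real rank zero is preserved by automorphisms with the tracial Rokhlin property, for simple algebras in which traces determine the order on projections. Finiteness of the real rank is preserved by actions of compact groups with finite Rokhlin dimension with commuting towers \cite{GHS}. Further bounds come from theorems giving stable rank one. These cover the reduced \ca s of many groups with hyperbolic features \cite{DHR,DH,GO}, and crossed products by minimal actions of amenable groups with suitable towers and comparison \cite{LN,ELNW}.

In this work we solve the problem for two large families of actions. The answer is stronger than the analogy with Rieffel's theorem suggests, since the coefficient algebra plays no role in it. In the first family there is no condition on the action either.

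\begin{thmintro}(Corollary~\ref{cor:hyp})
Let $\Gamma$ be a discrete group acting on a Gromov hyperbolic space with two independent loxodromic elements, for example an acylindrically hyperbolic group. Then
\[\rr(A\rtimes_{\alpha,r}\Gamma)\leq 5\]
for every \ca\ $A$ and every action $\alpha$ of $\Gamma$ on $A$.
\end{thmintro}

The same method applies to Thompson's groups $T$ and $V$, and it gives the bound $2n-1$ for $\mathrm{SL}_n(\Z)$ with $n\geq 3$.

No such statement can hold for an amenable group, since the crossed product of $A$ by the trivial action then has $A$ as a quotient. Some freeness is needed, and we ask for it on the center. We say that an action on $A$ \emph{lies over} a compact $\Gamma$-space $X$ if there is a unital equivariant homomorphism from $C(X)$ to the center of the multiplier algebra of $A$. Typical examples are diagonal actions on $C(X)\otimes D$, where the action on $D$ is arbitrary.

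\begin{thmintro}(Theorems~\ref{thm:castles} and~\ref{thm:Rokhlin})
Let $\alpha$ be an action of a countably infinite amenable group $\Gamma$ on a \ca\ $A$.
\begin{enumerate}
\item If $\alpha$ lies over a $\Gamma$-space with F{\o}lner castles, then
\[\rr(A\rtimes_\alpha\Gamma)\leq 1.\]
\item If $\Gamma$ is residually finite and $A$ is separable and unital, then
\[\rr(A\rtimes_\alpha\Gamma)\leq 2\dimRok(\alpha)+1.\]
\end{enumerate}
\end{thmintro}

F{\o}lner castles (Definition~\ref{df:castles}) exist for all almost finite actions, and for all free minimal actions of $\Z^m$, whatever their mean dimension. The bound in (1) is optimal. Part~(2) does not require commuting towers. It shows, for instance, that a Rokhlin automorphism of an algebra of infinite real rank has a crossed product of real rank at most one.

Our third result holds for all countable groups, exact or not. Li and Willett \cite{LW} showed that the uniform Roe algebra of $\Z^2$ does not have real rank zero, while An and Liu \cite{AL} recently proved that real rank zero holds in asymptotic dimension one. We show that only the values zero and one occur.

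\begin{thmintro}(Theorem~\ref{thm:Roe})
For every countable group $\Gamma$, we have
\[\rr(\ell^\infty(\Gamma)\rtimes_r\Gamma)\leq 1.\]
\end{thmintro}

The closest precedent for our method is the theorem of Beggs and Evans \cite{BE} that $\rr(A\otimes\mathcal K)\leq 1$ for every $A$. In a stable algebra one can couple a given corner to an empty one, and making use of an empty corner is also central to R{\o}rdam's work on stable rank \cite{Ror}. Elements of a crossed product need not leave any corner empty. Our substitute is the observation that a self-adjoint \emph{pair} always has an approximate cokernel containing a copy of the whole algebra (Lemma~\ref{lma:frame}). We couple a region of the system to this cokernel at a distant place. For Theorem~A, the resulting error terms are controlled by a ping-pong argument in the tradition of Powers \cite{Pow}. For Theorems~B and~C, the main step is Proposition~\ref{prop:relay}, which lets a single pair treat three regions in turn: once a region has been removed from the kernel, it provides room for the next one.

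We do not settle the general problem. It remains open whether finite real rank is preserved by arbitrary actions of $\Z$ or of a finite group. We also do not know whether the constant in Theorem~A can be lowered to one, or whether every non-amenable group admits a bound of this kind.

\section{Frames for self-adjoint pairs}

In this section we recall the real rank and prove the lemma on which the rest of the paper is based.

\begin{df}[\cite{BP}]
Let $B$ be a unital \ca. A tuple $(y_0,\ldots,y_n)$ of self-adjoint elements in $B$ is \emph{unimodular} if $\sum_j y_j^2$ is invertible. The \emph{real rank} $\rr(B)$ is the least $n\geq0$ for which the unimodular tuples are dense in $B_{\mathrm{sa}}^{n+1}$, and it is $\infty$ if there is no such $n$. The real rank of a non-unital algebra is that of its unitization.
\end{df}

We write $B_\infty=\ell^\infty(\N,B)/c_0(\N,B)$, and regard $B$ as the subalgebra of constant sequences. The canonical unitaries in a crossed product are denoted by $u_g$.

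\begin{rem}\label{rem:basic}
We will use the following facts.
\begin{enumerate}
\item The real rank does not increase when passing to ideals or quotients; see Th\'eor\`eme~1.4 in~\cite{EH}. An action of a discrete group $\Gamma$ on $A$ extends to $M(A)$, and $A\rtimes_r\Gamma$ is an ideal in $M(A)\rtimes_r\Gamma$. Hence we may replace $A$ by $M(A)$ when proving upper bounds.
\item If a self-adjoint tuple $(z_j)$ in a unital \ca\ $M$ is not unimodular, then there are a unital representation of $M$ and a unit vector $\xi$ with $z_j\xi=0$ for all $j$. Indeed, apply the GNS construction to a state vanishing on $\sum_jz_j^2$. We call $\xi$ a \emph{kernel vector}, and omit the representation from the notation.
\item If a self-adjoint tuple in $B$ is at distance less than $\ep$ from a unimodular tuple in $B_\infty$, then it is at distance less than $\ep$ from a unimodular tuple in $B$. To see this, take a late term of a self-adjoint representing sequence.
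\end{enumerate}
\end{rem}

For a nonzero vector $(y_0,y_1)\in\R^2$, the direction of $(-y_1,y_0)$ gives a unit normal, but this choice does not extend continuously to the origin. The obstruction disappears if we allow complex entries and a small error, and commutativity is not needed for this.

\begin{lma}\label{lma:frame}
Let $B$ be a unital \ca, let $y_0,y_1\in B$ be self-adjoint, and let $\eta>0$. Then there exist $F_0,F_1,E_0,E_1\in B$ satisfying:
\begin{enumerate}
\item[(F1)] $F_0^*F_0+F_1^*F_1=1$ and $E_0^*E_0+E_1^*E_1=1$;
\item[(F2)] $\|F_0^*y_0+F_1^*y_1\|\leq\eta$;
\item[(F3)] $F_0E_0+F_1E_1=0$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $y_0$ is self-adjoint, $y_0+i\eta$ is invertible. Set
\[c=-(y_0+i\eta)^{-1}y_1,\qquad F_1=(1+c^*c)^{-1/2},\qquad F_0=cF_1.\]
Then $F_0^*F_0+F_1^*F_1=1$ and $y_0F_0+y_1F_1=-i\eta F_0$. Taking adjoints gives (F2). Since $F_1$ is invertible, we may set
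\[e=-F_1^{-1}F_0,\qquad E_0=(1+e^*e)^{-1/2},\qquad E_1=eE_0.\]
These elements satisfy the second half of (F1), as well as (F3).
\end{proof}

We call such elements an \emph{$\eta$-frame} for $(y_0,y_1)$. By (F1), all four of them are contractions.

\section{Groups with contracting towers}

Here we treat arbitrary actions. The condition on the group is a ping-pong property which survives thickening by any finite set. It is modeled on the paradoxical towers of \cite{GGKN}; the main difference is that we ask each target to lie inside the set being contracted.

\begin{df}\label{df:contr}
Let $n\geq1$. A discrete group $\Gamma$ has \emph{contracting towers of order $n$} if for every finite subset $D\subseteq\Gamma$ there are $g_l\in\Gamma$ and subsets $V_l\subseteq S_l\subseteq\Gamma$, for $l=1,\ldots,n$, such that:
\begin{enumerate}
\item $Dg_lS_l\subseteq V_l$ for all $l$;
\item $\sum_{l=1}^n(1_{S_l}-2\cdot1_{V_l})\geq 1$ at every point of $\Gamma$.
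\end{enumerate}
\end{df}

\begin{thm}\label{thm:contr}
Let $\Gamma$ have contracting towers of order $n$, and let $\alpha$ be an action of $\Gamma$ on a \ca\ $A$. Then
\[\rr(A\rtimes_{\alpha,r}\Gamma)\leq 2n-1.\]
\end{thm}

\begin{proof}
By Remark~\ref{rem:basic}, we may assume that $A$ is unital. Realize $B=A\rtimes_{\alpha,r}\Gamma$ inside $M=\mathcal B(\mathcal H\otimes\ell^2(\Gamma))$ by means of a regular representation. For $S\subseteq\Gamma$, let $P_S\in M$ be the projection onto $\mathcal H\otimes\ell^2(S)$. These projections commute with $A$, and $u_gP_Su_g^*=P_{gS}$.

Arrange a given self-adjoint $2n$-tuple in $B$ into pairs $(y_0^{(l)},y_1^{(l)})$, for $l=1,\ldots,n$. Let $0<\ep\leq1$, and fix $0<\eta<\ep/(20n)$. Choose an $\eta$-frame for each pair, and a finite set $D\subseteq\Gamma$ such that every $F_j^{(l)}$ is within $\eta$ of an element of the form $\sum_{g\in D}a_gu_g$. Let $g_l$, $V_l$ and $S_l$ be as in Definition~\ref{df:contr}, and define
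\[z_j^{(l)}=y_j^{(l)}+\ep\big(F_j^{(l)}u_{g_l}+u_{g_l}^*F_j^{(l)*}\big)\in B.\]
This element is self-adjoint and within $2\ep$ of $y_j^{(l)}$, so it suffices to show that the tuple $(z_j^{(l)})$ is unimodular. Suppose that it is not. Then it is not unimodular in $M$ either, so it has a kernel vector $\xi$ in some representation of $M$. Set $t=5\eta/\ep<1$.

\textbf{Claim:} \emph{$\|P_{S_l}\xi\|\leq\sqrt2\,\|P_{V_l}\xi\|+t$ for all $l$.}
Fix $l$ and drop it from the notation. Set
\[T=\sum_{j=0}^1u_g^*F_j^*u_g^*F_j^*.\]
This is the product of the row $(u_g^*F_0^*,u_g^*F_1^*)$, which has norm one by (F1), and a column with two contractive entries. Hence $\|T\|\leq\sqrt2$. Using (F1), we get
\[\sum_{j=0}^1u_g^*F_j^*z_j=u_g^*(F_0^*y_0+F_1^*y_1)+\ep(1+T).\]
Applying this to $\xi$ and using (F2) gives
\begin{equation}\label{eq:T}
\|\xi+T\xi\|\leq\eta/\ep.
\end{equation}
Since $DgS\subseteq V$, we have $\|(1-P_V)F_ju_gP_S\|\leq\eta$. Insert $1=P_S+(1-P_S)$ between the two factors of $(F_ju_g)^2$. As $1-P_S\leq1-P_V$, we obtain
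\[\|(1-P_V)(F_ju_g)^2P_S\|\leq2\eta,\]
and therefore $\|P_ST(1-P_V)\|\leq4\eta$. Together with \eqref{eq:T}, this yields
\[\|P_S\xi\|\leq\|P_ST\xi\|+\eta/\ep\leq\sqrt2\,\|P_V\xi\|+4\eta+\eta/\ep,\]
which proves the claim.

Squaring the claim gives $\|P_{S_l}\xi\|^2-2\|P_{V_l}\xi\|^2\leq4t$. By condition (2) in Definition~\ref{df:contr}, we conclude that
\[1\leq\sum_{l=1}^n\big(\|P_{S_l}\xi\|^2-2\|P_{V_l}\xi\|^2\big)\leq4nt=\frac{20n\eta}{\ep}<1,\]
which is a contradiction.
\end{proof}

Contracting towers are obtained from actions with attracting and repelling sets.

\begin{prop}\label{prop:source}
Let $\Gamma$ act by homeomorphisms on a Hausdorff space $Z$, let $p\in Z$, let $H\subseteq Z$ be compact, and let $n\geq3$. Assume that:
\begin{enumerate}
\item[(a)] for all open sets $U\ni p$ and $W\supseteq H$, some $\gamma\in\Gamma$ maps $Z\setminus W$ into $U$;
\item[(b)] there are $h_1,\ldots,h_n\in\Gamma$ with $h_1H\cap\cdots\cap h_nH=\emptyset$;
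\item[(c)] the orbit of $p$ is not covered by finitely many points and finitely many translates of $H$.
\end{enumerate}
Then $\Gamma$ has contracting towers of order $n$.
\end{prop}

\begin{proof}
Let $D\subseteq\Gamma$ be finite. Using (c), choose $x_1,\ldots,x_n\in\Gamma$ successively so that the finite sets $Dx_lp$ are pairwise disjoint and miss $\bigcup_mh_mH$. In a Hausdorff space, finitely many compact sets with empty intersection have open neighborhoods with empty intersection. We can thus find open sets $U_l\ni x_lp$ and $W_l\supseteq h_lH$ such that $\bigcap_lW_l=\emptyset$, and such that the sets $DU_l$ are pairwise disjoint and miss $\bigcup_mW_m$.

By (a), there is $\gamma_l\in\Gamma$ mapping $Z\setminus h_l^{-1}W_l$ into $x_l^{-1}U_l$. Then $g_l=x_l\gamma_lh_l^{-1}$ maps $Z\setminus W_l$ into $U_l$. Set
\[S_l=\{g\in\Gamma\colon gp\notin W_l\}\qquad\mbox{and}\qquad V_l=\{g\in\Gamma\colon gp\in DU_l\}.\]
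Then $Dg_lS_l\subseteq V_l\subseteq S_l$. Every element of $\Gamma$ lies in at least one $S_l$. An element of $\bigcup_lV_l$ lies in exactly one $V_l$ and in all $n\geq3$ of the sets $S_l$. This gives condition (2) in Definition~\ref{df:contr}.
\end{proof}

Recall that two loxodromic isometries of a hyperbolic space are \emph{independent} if they have no common fixed point on the Gromov boundary. Every acylindrically hyperbolic group has an action with two such elements \cite{Osi}. An action on a compact Hausdorff space with more than two points is \emph{extremely proximal} if every proper closed subset can be moved into every nonempty open subset. The standard actions of Thompson's groups $T$ and $V$ are of this kind.

\begin{cor}\label{cor:hyp}
Let $\alpha$ be an action of a discrete group $\Gamma$ on a \ca\ $A$.
\begin{enumerate}
\item If $\Gamma$ acts on a Gromov hyperbolic space with two independent loxodromic elements, or if $\Gamma$ has an extremely proximal action, then $\rr(A\rtimes_{\alpha,r}\Gamma)\leq5$.
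\item If $\Gamma$ has a strongly irreducible linear representation on $\R^n$, with $n\geq3$, whose image contains a proximal element, then $\rr(A\rtimes_{\alpha,r}\Gamma)\leq2n-1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:contr}, it is enough to check the hypotheses of Proposition~\ref{prop:source}.

(1) Let $\gamma$ and $\gamma'$ be independent loxodromic elements, and let $Z$ be the Gromov boundary. Let $p$ and $q$ be the attracting and repelling points of $\gamma$, and set $H=\{q\}$. Condition (a) is the north-south dynamics of $\gamma$; see \cite{Ham}. Condition (b) holds with $n=3$, because $\gamma'q\neq q$. The points $(\gamma')^mp$ converge to the attracting point of $\gamma'$ without being equal to it. Hence the orbit of $p$ is infinite, which gives (c).

An extremely proximal action is minimal and the underlying space is infinite. In this case, (a), (b) and (c) hold with $n=3$ for any point $p$ and any singleton $H$.

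(2) Let $Z$ be the projective space of $\R^n$. Let $p$ be the attracting line of a proximal element, and let $H$ be its invariant complementary hyperplane. Powers of this element give (a). By irreducibility, the translates of a functional defining $H$ contain a basis of the dual space, which gives (b). If the orbit of $p$ were contained in a finite union of proper subspaces, the smallest such union would be $\Gamma$-invariant. Strong irreducibility excludes this, so (c) holds.
\end{proof}

\section{Relays}

The proof of Theorem~\ref{thm:contr} spends one pair on each coupling. To reach real rank one, a single pair has to do all the work. In this section we isolate the algebraic relations that make this possible. They are realized dynamically in Section~5.

\begin{df}\label{df:relay}
Let $B\subseteq M$ be a unital inclusion of \ca s. A \emph{relay} for $B$ in $M$ consists of contractions $v,w,s_0,s_1\in M$ such that, for all $b,b'\in B$ and $j=0,1$, we have:
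\begin{enumerate}
\item[(R1)] $vbv=0$, $wbv=0$ and $vw^*=0$;
\item[(R2)] $vv^*bw=bw$;
\item[(R3)] $v^*v\,b'v^*bw=b'v^*bw$;
\item[(R4)] $w^*w\,bs_j=bs_j$.
\end{enumerate}
Its \emph{weight} is the positive element $p=v^*v+w^*w+s_0^*s_0+s_1^*s_1$.
\end{df}

Informally, $v$ moves a first region far away. The element $w$ moves a second region deep into the range of $v$, so that $v^*w$ moves it deep into the first region. Finally, $s_0$ and $s_1$ move whatever is left deep into the second region.

By (R4) we have $s_j=w^*ws_j$. Hence (R1) also gives
\begin{equation}\label{eq:derived}
vs_j=0\qquad\mbox{and}\qquad s_j^*bv=0\quad\mbox{for all }b\in B.
\end{equation}

\begin{prop}\label{prop:relay}
Let $(v,w,s_0,s_1)$ be a relay for $B$ in $M$ with weight $p$. Let $y_0,y_1\in B$ be self-adjoint contractions, let $0<\ep\leq1$, and let $\eta>0$. Then there are self-adjoint elements $z_0,z_1\in M$ with $\|z_j-y_j\|<5\ep$, such that every kernel vector $\xi$ of $(z_0,z_1)$ satisfies
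\[\|p\xi\|\leq315\,\eta/\ep^4.\]
\end{prop}

\begin{proof}
Choose an $\eta$-frame for $(y_0,y_1)$ in $B$, set $\delta=\ep^2/8$, and define
\[z_j=y_j+\ep\big(F_jv+v^*F_j^*\big)+\ep\big(v^*E_jw+w^*E_j^*v\big)+\delta\big(s_j+s_j^*\big).\]
Then $\|z_j-y_j\|\leq4\ep+2\delta<5\ep$. Let $\xi$ be a kernel vector, and set
\[N_v=\|v^*v\xi\|,\qquad N_w=\|w^*w\xi\|,\qquad N_j=\|s_j^*s_j\xi\|.\]
Taking adjoints in (R3) and (R4), we see that
\begin{equation}\label{eq:small}
\|w^*bvb'\xi\|\leq N_v\qquad\mbox{and}\qquad\|s_j^*b\xi\|\leq N_w
\end{equation}
for all contractions $b,b'\in B$. We now prove three inequalities, one for each region.

\textbf{Claim 1:} \emph{$\ep N_v\leq\eta+2\delta N_w$.}
By (R1) and \eqref{eq:derived}, the elements $v^*F_j^*v^*$, $v^*F_j^*w^*$ and $v^*F_j^*s_j$ are zero. Using (F1), we get
\[\sum_{j=0}^1v^*F_j^*z_j=v^*(F_0^*y_0+F_1^*y_1)+\ep v^*v+\delta\sum_{j=0}^1v^*F_j^*s_j^*.\]
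The left side annihilates $\xi$, so the claim follows from (F2) and \eqref{eq:small}.

\textbf{Claim 2:} \emph{$\ep N_w\leq2N_v+2\delta N_w$.}
We multiply $z_j$ on the left by $w^*E_j^*v$. The elements $vF_jv$, $vw^*$ and $vs_j$ are zero. By (R2) we have $w^*E_j^*vv^*=w^*E_j^*$, so (F3) and (F1) give
\begin{align*}
\sum_{j=0}^1w^*E_j^*vv^*F_j^*&=w^*(F_0E_0+F_1E_1)^*=0,\\
\sum_{j=0}^1w^*E_j^*vv^*E_jw&=w^*w.
\end{align*}
Therefore
\[\sum_{j=0}^1w^*E_j^*vz_j=\sum_{j=0}^1w^*E_j^*vy_j+\ep w^*w+\delta\sum_{j=0}^1w^*E_j^*vs_j^*,\]
and the claim follows from \eqref{eq:small}.

\textbf{Claim 3:} \emph{$\delta N_j\leq\ep N_v+2N_w$ for $j=0,1$.}
By \eqref{eq:derived}, we have $s_j^*F_jv=0$ and $s_j^*v^*=0$. Hence
\[s_j^*z_j=s_j^*y_j+\ep s_j^*w^*E_j^*v+\delta s_j^*s_j+\delta s_j^*s_j^*.\]
By \eqref{eq:small}, we get $\delta N_j\leq N_w+\ep N_v+\delta N_w$, which implies the claim.

Claim~1 says that $N_v\leq\eta/\ep+\ep N_w/4$. Substituting this into Claim~2 gives
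\[\ep N_w\leq\frac{2\eta}{\ep}+\frac{\ep}{2}N_w+\frac{\ep^2}{4}N_w\leq\frac{2\eta}{\ep}+\frac{3\ep}{4}N_w.\]
Thus $N_w\leq8\eta/\ep^2$, and then $N_v\leq3\eta/\ep$. By Claim~3, we have $N_j\leq152\,\eta/\ep^4$. Adding these four estimates finishes the proof.
\end{proof}

The relay does not depend on $\eta$, so the estimate can be made as small as we like while $\ep$ stays fixed.

\begin{cor}\label{cor:relay}
Let $B$ be a unital \ca, and let $d\geq0$. Suppose that there are relays for $B$ in $(B_\infty)_\infty$ with weights $p_0,\ldots,p_d$ such that $p_0+\cdots+p_d$ is invertible. Then $\rr(B)\leq2d+1$.
\end{cor}

\begin{proof}
Choose $c>0$ with $\sum_lp_l\geq c$. Let $0<\ep\leq1$, and fix $\eta>0$ with $315(d+1)\eta/\ep^4<c$. Split a given $(2d+2)$-tuple of self-adjoint contractions into $d+1$ pairs, and apply Proposition~\ref{prop:relay} to the $l$-th pair and the $l$-th relay. A kernel vector $\xi$ of the perturbed tuple would satisfy $c\leq\sum_l\|p_l\xi\|<c$. So the perturbed tuple is unimodular, and two applications of Remark~\ref{rem:basic}(3) bring it back to $B$.
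\end{proof}

\section{Castles and Rokhlin towers}

In this section we construct relays in crossed products. We proceed as follows:
\begin{itemize}
\item[Step 1:] Describe a configuration of towers, called a scheme, which produces relays.
\item[Step 2:] Find schemes for amenable groups by subdividing F{\o}lner sets.
\item[Step 3:] Find schemes in the Stone--\v{C}ech compactification of any countably infinite group.
\end{itemize}

Throughout, $\Gamma$ is a countably infinite group, and $\Gamma$-spaces are compact and Hausdorff. The letter $K$ denotes a finite subset of $\Gamma$ containing the identity. For $T\subseteq\Gamma$, we write
\[T^\circ=\{s\in\Gamma\colon Ks\subseteq T\}\subseteq T.\]
A nonempty finite set $T$ is \emph{$(K,\delta)$-invariant} if $|T^\circ|\geq(1-\delta)|T|$.

We use the terminology of \cite{Ker}. A \emph{castle} in a $\Gamma$-space $X$ is a finite family $(V_i,S_i)_i$ of open sets $V_i\subseteq X$ and finite \emph{shapes} $S_i\subseteq\Gamma$, such that the \emph{levels} $sV_i$, for all $i$ and all $s\in S_i$, are pairwise disjoint. For $C\subseteq X$ closed and $O\subseteq X$ open, we write $C\prec O$ if there are finitely many open sets $U_m$ covering $C$, and elements $g_m\in\Gamma$, such that the sets $g_mU_m$ are pairwise disjoint and contained in $O$. We write $C\prec_1O$ if the same holds with a weaker disjointness requirement: the indices $m$ are divided into two classes, and the sets $g_mU_m$ are pairwise disjoint within each class.

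\subsection{Schemes}

\begin{df}\label{df:scheme}
A \emph{$K$-scheme} in a $\Gamma$-space $X$ consists of a castle $(V_i,S_i)_i$, disjoint subsets $P_i,Q_i\subseteq S_i$, and injective maps $\theta_i\colon P_i\to S_i$ and $\omega_i\colon Q_i\to S_i$, satisfying:
\begin{enumerate}
\item[(S1)] $K\theta_i(P_i)\subseteq S_i\setminus(P_i\cup Q_i)$ for all $i$;
\item[(S2)] $K\omega_i(Q_i)\subseteq\theta_i(P_i^\circ)$ for all $i$;
\item[(S3)] $X\setminus\bigcup_i(P_i\cup Q_i)V_i\ \prec_1\ \bigcup_iQ_i^\circ V_i$.
\end{enumerate}
\end{df}

The next theorem covers central copies of $C(X)$ and approximately central towers at the same time.

\begin{thm}\label{thm:scheme}
Let $\alpha$ be an action of $\Gamma$ on a unital \ca\ $A$, and let $d\geq0$. Suppose that for every $K$ there are a $\Gamma$-space $X$ with a $K$-scheme, and equivariant completely positive contractive order zero maps
\[\varphi_0,\ldots,\varphi_d\colon C(X)\to A_\infty\cap A'\]
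with $\sum_l\varphi_l(1)=1$. Then $\rr(A\rtimes_{\alpha,r}\Gamma)\leq2d+1$.
\end{thm}

\begin{proof}
Set $B=A\rtimes_{\alpha,r}\Gamma$ and $c=1/(2d+2)$. Fix $K$ and a $K$-scheme in $X$, and let $\varphi$ be one of the maps $\varphi_l$.

\textbf{Claim:} \emph{there are contractions $v,w,s_0,s_1\in B_\infty$ which satisfy (R1) through (R4) for all $b,b'\in\{au_k\colon a\in A,\ k\in K\}$, and whose weight is at least $\varphi(1)-c$.}

By \cite{WZ}, there is a unique homomorphism
\[\pi\colon C_0((0,1]\times X)\to A_\infty\cap A'\subseteq B_\infty\]
with $\pi(\mathrm{id}_{(0,1]}\otimes f)=\varphi(f)$ for all $f\in C(X)$. By uniqueness, $\pi$ is equivariant when $\Gamma$ acts trivially on $(0,1]$.

We first choose cut-off functions, all with values in $[0,1]$. Let $U_m$ and $g_m$ witness (S3), and denote the two classes of indices by $I_0$ and $I_1$. The sets $U_m$ and the levels $sV_i$ with $s\in P_i\cup Q_i$ cover $X$. Take a partition of unity consisting of functions $\rho_m$ and $\chi_{i,s}$ with compact supports in these sets. Since the levels are open and disjoint, there are compact sets $L_i\subseteq V_i$ with
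\begin{equation}\label{eq:supports}
\supp(\chi_{i,s})\subseteq sL_i\qquad\mbox{and}\qquad g_m\supp(\rho_m)\subseteq\bigcup_iQ_i^\circ L_i
\end{equation}
for all indices. Let $\kappa\in C_c((0,1])$ be equal to one on $[c,1]$. Choose $\psi_i,\widetilde\psi_i\in C_c((0,1]\times V_i)$ such that $\psi_i=1$ on $\supp(\kappa)\times L_i$ and $\widetilde\psi_i=1$ on $\supp(\psi_i)$.

For $s,t\in S_i$ and $f\in C_c((0,1]\times V_i)$, set $e^i_{s,t}(f)=u_s\pi(f)u_t^*$. The levels are disjoint and the range of $\pi$ commutes with $A$. Hence, for $a\in A$, we have
\begin{equation}\label{eq:units}
e^i_{s,t}(f)\,a\,e^{i'}_{s',t'}(f')=
\begin{cases}
\alpha_{st^{-1}}(a)\,e^i_{s,t'}(ff'),&\mbox{if }(i,t)=(i',s'),\\
0,&\mbox{otherwise.}
\end{cases}
\end{equation}
Moreover, $u_ke^i_{s,t}(f)=e^i_{ks,t}(f)$ whenever $ks\in S_i$. Define
\[v=\sum_i\sum_{s\in P_i}e^i_{\theta_i(s),s}(\widetilde\psi_i),\qquad
w=\sum_i\sum_{s\in Q_i}e^i_{\omega_i(s),s}(\psi_i),\]
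and, for $j=0,1$,
\[s_j=\sum_{m\in I_j}u_{g_m}\pi\big(\kappa\otimes\rho_m^{1/2}\big).\]
The maps $\theta_i$ and $\omega_i$ are injective, and the sets $g_mU_m$ with $m\in I_j$ are disjoint. Thus
\begin{align*}
v^*v&=\sum_i\sum_{s\in P_i}e^i_{s,s}(\widetilde\psi_i^2),&
vv^*&=\sum_i\sum_{s\in\theta_i(P_i)}e^i_{s,s}(\widetilde\psi_i^2),\\
w^*w&=\sum_i\sum_{s\in Q_i}e^i_{s,s}(\psi_i^2),&
s_j^*s_j&=\sum_{m\in I_j}\pi(\kappa^2\otimes\rho_m).
\end{align*}
In particular, the four elements are contractions. By \eqref{eq:supports}, their weight is at least
\[\pi\Big(\kappa^2\otimes\Big(\sum_{i,s}\chi_{i,s}+\sum_m\rho_m\Big)\Big)=\pi(\kappa^2\otimes1)\geq\varphi(1)-c.\]

We turn to the relations. Let $b=au_k$ and $b'=a'u_{k'}$, with $a,a'\in A$ and $k,k'\in K$. By (S1), the element $bv$ is a sum of terms $a\,e^i_{r,s}(\widetilde\psi_i)$ with $r\in S_i\setminus(P_i\cup Q_i)$. So \eqref{eq:units} gives $vbv=wbv=0$. Since $P_i\cap Q_i=\emptyset$, we also have $vw^*=0$, and (R1) follows.

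By (S2), the element $bw$ is a sum of terms $a\,e^i_{r,s}(\psi_i)$ with $r\in\theta_i(P_i^\circ)$. As $\widetilde\psi_i\psi_i=\psi_i$, the element $vv^*$ acts as a left unit on each of them, which is (R2). Applying \eqref{eq:units} once more, we see that $v^*bw$ is a sum of elements of $A\,e^i_{r,s}(\psi_i)$ with $r\in P_i^\circ$. Therefore $b'v^*bw$ is a sum of elements of $A\,e^i_{r,s}(\psi_i)$ with $r\in P_i$. On these, $v^*v$ acts as a left unit, which is (R3).

Finally, by \eqref{eq:supports}, the element $bs_j$ is a sum of terms $a\pi(f)u_{kg_m}$ with $f$ supported in $\supp(\kappa)\times\bigcup_iQ_iL_i$. The element $w^*w$ is the image under $\pi$ of a function equal to one on this set. This gives (R4) and proves the claim.

Now let $K$ run through an increasing sequence with union $\Gamma$, and apply the claim to each $\varphi_l$. For each $l$, the resulting sequences define four contractions in $(B_\infty)_\infty$. They satisfy (R1) through (R4) for all $b,b'\in\{au_g\colon a\in A,\ g\in\Gamma\}$, and hence for all $b,b'\in B$ by linearity and continuity. We have obtained $d+1$ relays, and the sum of their weights is at least $1-(d+1)c=1/2$. The result follows from Corollary~\ref{cor:relay}.
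\end{proof}

\subsection{Amenable groups}

\begin{df}\label{df:castles}
A castle $(V_i,S_i)_i$ in $X$ is a \emph{$(K,\delta)$-castle} if its shapes are $(K,\delta)$-invariant and there are subsets $S_i'\subseteq S_i$ with $|S_i'|\leq\delta|S_i|$ such that
\[X\setminus\bigcup_iS_iV_i\ \prec\ \bigcup_iS_i'V_i.\]
We say that $X$ \emph{has F{\o}lner castles} if it has a $(K,\delta)$-castle for every $K$ and every $\delta>0$.
\end{df}

This is Kerr's almost finiteness \cite{Ker} without the requirement that the levels have small diameter. Castles of this type were studied by Naryshkin in \cite{Nar2}.

\begin{eg}\label{eg:castles}
The following systems have F{\o}lner castles.
\begin{enumerate}
\item Free actions on finite-dimensional compact metrizable spaces, provided that $\Gamma$ is elementary amenable \cite{KN}, or that all its finitely generated subgroups have subexponential growth \cite{KS}. These actions are almost finite.
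\item Free minimal actions of $\Z^m$ on arbitrary compact metrizable spaces. Let $0<\delta<1$. By \cite{Niu}, there are castles with arbitrarily invariant shapes whose complement has measure less than $\delta/4$ for every invariant probability measure. Choose $S_i'\subseteq S_i$ with $\delta|S_i|/2\leq|S_i'|\leq\delta|S_i|$. Then $\bigcup_iS_i'V_i$ has measure greater than $\delta/4$ for every such measure. The required subequivalence holds because minimal actions of groups of polynomial growth have comparison \cite{Nar}.
\end{enumerate}
\end{eg}

To pass from castles to schemes, we use the following standard consequence of the Ornstein--Weiss quasitiling theorem \cite{OW}; see also Theorem~4.36 in~\cite{KL}. Let $\Gamma$ be amenable, let $L\subseteq\Gamma$ be finite, and let $\ep>0$. Then there are $m\in\N$, a finite set $K'$ and $\delta>0$ with the following property. Every $(K',\delta)$-invariant set $S$ contains pairwise disjoint $(L,\ep)$-invariant subsets, each with at most $m$ elements, whose union has at least $(1-\ep)|S|$ elements.

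\begin{lma}\label{lma:subdivide}
Let $\Gamma$ be amenable. For every $K$ there are $K'$ and $\delta>0$ such that every $\Gamma$-space with a $(K',\delta)$-castle has a $K$-scheme.
\end{lma}

\begin{proof}
Take $m$, $K'$ and $\delta$ as above, for $L=K^2$ and $\ep=0.01$. Since $\Gamma$ is infinite, we may assume that $|K'|\geq1000m$ and $\delta\leq0.05$. Then every $(K',\delta)$-invariant set has at least $1000m$ elements. Interiors below are taken with respect to $K$.

Let $(V_i,S_i)_i$ be a $(K',\delta)$-castle. Fix $i$ and drop it from the notation. For $T\subseteq S$, write $\mu(T)=|T|/|S|$. We call the subsets of $S$ given by the quasitiling theorem \emph{tiles}. Each tile has measure at most $0.001$, and together they have measure at least $0.99$. Adding tiles one at a time, we find pairwise disjoint unions of tiles $P$, $Q$, $R_1$ and $R_2$ with
\begin{align*}
0.32&\leq\mu(P)\leq0.321,&0.28&\leq\mu(Q)\leq0.281,\\
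0.30&\leq\mu(R_1)\leq0.301,&0.05&\leq\mu(R_2)\leq0.051.
\end{align*}
Every union of tiles $T$ satisfies $\mu(T^\circ)\geq\mu(T^{\circ\circ})\geq0.99\,\mu(T)$. It follows that
\[|Q|\leq|R_1^{\circ\circ}|,\qquad|R_1^\circ|\leq|P^\circ|,\qquad|P|\leq|R_1^\circ|+|R_2^\circ|.\]
By the first inequality, there is an injection $\omega\colon Q\to R_1^{\circ\circ}$. By the other two, there is an injection $\theta\colon P\to R_1^\circ\cup R_2^\circ$ with $R_1^\circ\subseteq\theta(P^\circ)$. Then
\[K\theta(P)\subseteq R_1\cup R_2\qquad\mbox{and}\qquad K\omega(Q)\subseteq R_1^\circ\subseteq\theta(P^\circ),\]
so (S1) and (S2) hold.

It remains to check (S3). The set $S\setminus(P\cup Q)$ has measure at most $0.4$. Write it as a disjoint union $N_0\sqcup N_1$ with $\mu(N_j)\leq0.201$. Since $\mu(Q^\circ)\geq0.277$ and $\mu(S')\leq0.05$, there are injections
\[\sigma_0\colon N_0\to Q^\circ,\qquad\sigma_1\colon N_1\to Q^\circ,\qquad\tau\colon S'\to Q^\circ\setminus\sigma_1(N_1).\]
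Restore the index $i$, and let $U_m$ and $g_m$ witness the subequivalence in Definition~\ref{df:castles}. The closed set in (S3) is covered by open sets of two kinds:
\begin{itemize}
\item the levels $sV_i$ with $s\in N_{i,j}$, which we put in class $j$ and move by $\sigma_{i,j}(s)s^{-1}$;
\item the sets $U_m\cap g_m^{-1}sV_i$ with $s\in S_i'$, which we put in class $1$ and move by $\tau_i(s)s^{-1}g_m$.
\end{itemize}
All the images lie in $\bigcup_iQ_i^\circ V_i$, and they are pairwise disjoint within each class.
\end{proof}

We can now prove Theorem~B.

\begin{thm}\label{thm:castles}
Let $\Gamma$ be a countably infinite amenable group, and let $\alpha$ be an action of $\Gamma$ on a \ca\ $A$. If $\alpha$ lies over a $\Gamma$-space with F{\o}lner castles, then
\[\rr(A\rtimes_\alpha\Gamma)\leq1.\]
\end{thm}

\begin{proof}
By Remark~\ref{rem:basic}, we may replace $A$ by $M(A)$. We then have a unital equivariant homomorphism $\varphi_0\colon C(X)\to A\cap A'\subseteq A_\infty\cap A'$. By Lemma~\ref{lma:subdivide}, the space $X$ has a $K$-scheme for every $K$. Apply Theorem~\ref{thm:scheme} with $d=0$.
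\end{proof}

\begin{rem}
The bound is attained for every $X$. Let $\Gamma$ act trivially on $[0,1]$ and take $A=C([0,1]\times X)$, so that $A\rtimes\Gamma=C([0,1],C(X)\rtimes\Gamma)$. An invertible self-adjoint element close to the function $t\mapsto t-1/2$ would have a positive spectral projection varying continuously from $0$ to $1$, which is impossible. So the real rank is exactly one.
\end{rem}

Rokhlin dimension was introduced in \cite{HWZ} and extended to residually finite groups in \cite{SWZ}. We use the definition from \cite{SWZ}. For an action $\alpha$ on a separable unital \ca\ $A$, the inequality $\dimRok(\alpha)\leq d$ means that for every subgroup $H\leq\Gamma$ of finite index there are equivariant completely positive contractive order zero maps
\[\varphi_0,\ldots,\varphi_d\colon C(\Gamma/H)\to A_\infty\cap A'\]
with $\sum_l\varphi_l(1)=1$.

\begin{thm}\label{thm:Rokhlin}
Let $\Gamma$ be a countably infinite, residually finite, amenable group, and let $\alpha$ be an action of $\Gamma$ on a separable unital \ca\ $A$. Then
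\[\rr(A\rtimes_\alpha\Gamma)\leq2\dimRok(\alpha)+1.\]
\end{thm}

\begin{proof}
We may assume that $d=\dimRok(\alpha)$ is finite. Given $K$, let $K'$ and $\delta$ be as in Lemma~\ref{lma:subdivide}. By a theorem of Weiss \cite{Wei}, there is a normal subgroup $H$ of finite index with a $(K',\delta)$-invariant set $S$ of coset representatives. The single tower $(\{H\},S)$ fills $\Gamma/H$, so it is a $(K',\delta)$-castle. Hence $\Gamma/H$ has a $K$-scheme, and Theorem~\ref{thm:scheme} applies.
\end{proof}

\subsection{Uniform Roe algebras}

In the absence of invariant measures, the relative sizes of the regions no longer matter, and one tower is enough.

\begin{lma}\label{lma:onetower}
Let $X$ be a $\Gamma$-space. Suppose that for every nonempty finite set $S\subseteq\Gamma$ there is an open set $V\subseteq X$ such that $(V,S)$ is a castle and $X\prec V$. Then $X$ has a $K$-scheme for every $K$.
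\end{lma}

\begin{proof}
Since $\Gamma$ is infinite, there are $a,b\in\Gamma$ such that $K$, $K^3a$ and $K^4b$ are pairwise disjoint. Let $S$ be their union, and choose $V$ as in the statement. Set
\[Q=K,\qquad P=K^3a,\qquad\theta(s)=sa^{-1}b,\qquad\omega(s)=sb.\]
Then $K\theta(P)=K^4b$, which gives (S1). Since $K^2a\subseteq P^\circ$, we have $K\omega(Q)=K^2b\subseteq\theta(P^\circ)$, which is (S2). Condition (S3) holds because $1\in Q^\circ$ and $X\prec V$.
\end{proof}

We identify $\ell^\infty(\Gamma)$ with $C(\beta\Gamma)$. Subsets of $\Gamma$ correspond to clopen subsets of $\beta\Gamma$ by taking closures, and this correspondence preserves finite unions, disjointness and translations.

\begin{thm}\label{thm:Roe}
Let $\Gamma$ be a countably infinite group, and let $\alpha$ be an action of $\Gamma$ on a \ca\ $A$ which lies over $\beta\Gamma$. Then $\rr(A\rtimes_{\alpha,r}\Gamma)\leq1$. In particular, the uniform Roe algebra $\ell^\infty(\Gamma)\rtimes_r\Gamma$ of every countable group has real rank at most one.
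\end{thm}

\begin{proof}
For finite groups the uniform Roe algebra is a matrix algebra, so it is enough to prove the first assertion. As in the proof of Theorem~\ref{thm:castles}, it suffices to show that $\beta\Gamma$ has a $K$-scheme for every $K$.

\textbf{Case 1:} \emph{$\Gamma$ is amenable.}
By \cite{DHZ}, for all $K'$ and $\delta>0$ the group can be partitioned into right translates of finitely many $(K',\delta)$-invariant sets $S_i$. Let $C_i$ be the set of elements by which $S_i$ is translated. Then $(\overline{C_i},S_i)_i$ is a castle filling $\beta\Gamma$, and Lemma~\ref{lma:subdivide} applies.

\textbf{Case 2:} \emph{$\Gamma$ is not amenable.}
We check the hypothesis of Lemma~\ref{lma:onetower}. Given $S$, let $C\subseteq\Gamma$ be maximal such that the sets $Sx$, for $x\in C$, are pairwise disjoint. Then $(\overline C,S)$ is a castle, and maximality gives $LC=\Gamma$ for $L=S^{-1}S$.

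Since $\Gamma$ fails the F{\o}lner condition, there is a finite set $L'$ with $|L'Y|\geq|L||Y|$ for all finite $Y\subseteq\Gamma$. We have $L'Y\subseteq L(C\cap L^{-1}L'Y)$, and hence
\[|C\cap L^{-1}L'Y|\geq|Y|.\]
By Hall's marriage theorem, there is an injection $f\colon\Gamma\to C$ with $f(x)\in L^{-1}L'x$ for all $x\in\Gamma$. Partition $\Gamma$ into finitely many sets according to the value of $f(x)x^{-1}$. The closures of these sets witness that $\beta\Gamma\prec\overline C$.
\end{proof}

\end{document}
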